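\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bK}{\mathbf K}

\title{The Invariant Vacuum of Yang-Mills Theory in de Sitter Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study renormalized Yang-Mills theory in four-dimensional global de Sitter spacetime, to all orders in the coupling, keeping the zero modes of the Faddeev--Popov ghosts. We bring the interacting BRST charge of the Lorenz gauge to a normal form by a unitary transformation. This identifies its observables with Dirac observables acting on a positive definite space of colour singlets. We then prove that these observables have exactly one de Sitter invariant Hadamard state. The proof uses no continuation from the sphere. It rests on a vanishing theorem for the cohomology of the de Sitter algebra with values in the multi-gluon states.
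\end{abstract}

\section{Introduction}

Both inflation and the present accelerated expansion of the universe are modelled by de Sitter spacetime \cite{guth,riess}, and non-abelian gauge fields enter many models of inflation \cite{mss}. Calculations in this spacetime are usually done in a vacuum that is assumed to be de Sitter invariant. For an interacting field this assumption needs a proof, because there is no conserved positive energy and loop corrections can be infrared divergent. For massive scalar fields, an invariant vacuum has been constructed to all orders by continuing Feynman integrals from the sphere \cite{mm,hol10}.

Yang-Mills theory has a further difficulty. Its ghosts are massless minimally coupled scalars, and such fields have no invariant vacuum \cite{allen}. Faizal and Higuchi proposed an effective ghost propagator from which the divergent constant is removed \cite{fh}. Gibbons and Higuchi related this proposal to BRST invariant conditions on the states \cite{gh}, and their analysis has been extended to gravity \cite{ghl}. Shaikh, Faizal and Shah argued for the consistency of the theory by Dirac's method \cite{sfs}. They showed, for unregularized operators, that the temporal and Lorenz gauges give the same first-class constraints. More recently, tree-level gluon amplitudes have been computed in global de Sitter spacetime \cite{tz}. These works do not construct a positive invariant state of the renormalized theory.

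The ultraviolet problem was solved by Hollands, who constructed the renormalized fields and a nilpotent BRST charge on curved spacetimes \cite{hol,tt}. For states he used the deformation argument of D\"utsch and Fredenhagen, which does not select an invariant state. That argument also requires the free BRST cohomology to be positive, and constant ghost modes obstruct this on a compact slice \cite{df}; see also \cite{wz}. The Hadamard states constructed in \cite{gw,cmss} are states of the linearized theory. To our knowledge, neither the existence nor the uniqueness of an invariant vacuum has been established for the interacting theory.

Here we prove both, to all orders. We first show that the renormalized Lorenz gauge theory reduces to a Dirac theory of transverse gluons whose total colour charge vanishes. This takes the comparison of constraints in \cite{sfs} to the level of renormalized observables, and gives a positive inner product. We then show that there is exactly one de Sitter invariant Hadamard functional on these observables, and that it is positive. So all correlation functions of gauge invariant fields are finite, de Sitter invariant and positive in this vacuum. We work in four dimensions, and all statements concern formal power series in the coupling $g$.

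\section{Renormalized Fields}

This section fixes the notation and states the results on renormalization that we take from the literature. The metric of de Sitter spacetime of unit radius is
\begin{equation}
ds^2=\sigma(\eta)^2(-d\eta^2+d\Omega_3^2),\qquad \sigma=1/\cos\eta,\qquad |\eta|<\pi/2 .
\end{equation}
Let $G$ be a compact connected simple Lie group. Its Lie algebra $\fg$ has an orthonormal basis with $[t_A,t_B]_\fg=C^C_{\ AB}t_C$. A bracket without a subscript is a graded commutator. We use the Lorenz gauge Lagrangian with gauge parameter one,
\begin{equation}
L=-\tfrac14F^A_{\mu\nu}F_A^{\mu\nu}+B_A\nabla^\mu A^A_\mu+\tfrac12B_AB^A+\nabla^\mu\bar c_AD_\mu c^A
=L_0+gL_1+g^2L_2 .
\end{equation}
Here $A,B,c$ are Hermitian and $\bar c$ is anti-Hermitian. The BRST transformation is
\begin{equation}
sA=dc+g[A,c]_\fg,\qquad sc=-\tfrac g2[c,c]_\fg,\qquad s\bar c=B,\qquad sB=0,
\end{equation}
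and $s_0$ is its value at $g=0$. In the free theory $B=-\nabla^\mu A_\mu$, and $\Phi=(A,c,\bar c)$ satisfies $\Box\Phi=0$, where $\Box$ is the wave operator on forms.

The algebra $\W$ of free Wick polynomials consists of finite sums of terms
\begin{equation}\label{wick}
\int t(x_1,\dots,x_n):\!\Phi(x_1)\cdots\Phi(x_n)\!:\,,\qquad
\mathrm{WF}(t)\cap(\bar V_+^n\cup\bar V_-^n)=\emptyset ,
\end{equation}
modulo those that vanish on free solutions. Here $t$ is a compactly supported distribution and $\bar V_\pm$ are the closed light cones. Any bisolution of Hadamard form can be used for the ordering, and it need not be positive. The product is given by Wick's theorem. It is sequentially continuous in H\"ormander's topology, in which polynomials in the smeared fields are sequentially dense \cite{hw,hol}. The algebra of a globally hyperbolic neighbourhood of a Cauchy surface is all of $\W$ \cite{cf}.

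A switching function is a real smooth function $\lambda$ that is $0$ before some slice of constant $\eta$ and $1$ after another. Put $V_\lambda=\int(g\lambda L_1+g^2\lambda^2L_2)$, and let $S(V)$ be the time-ordered exponential of $iV$. For a local polynomial $\Psi$ and a test function $f$, define
\begin{equation}
S(\lambda,\lambda')=S(V_\lambda)^{-1}S(V_{\lambda'}),\qquad
\Psi_\lambda(f)=-i\frac{d}{d\epsilon}\Big|_{0}S(V_\lambda)^{-1}S(V_\lambda+\epsilon\Psi(f)).
\end{equation}
A common cutoff in the far future is understood, and it drops out by causality. We fix $\lambda$ and define the interacting fields by the algebraic adiabatic limit \cite{bf},
\begin{equation}\label{fields}
\Psi_I(f)=S(\lambda,\lambda')\Psi_{\lambda'}(f)S(\lambda,\lambda')^{-1}\in\W[[g]],
\end{equation}
where $\lambda'=1$ near the causal future of $\mathrm{supp}f$. By causality this does not depend on $\lambda'$. These fields describe the theory with constant coupling on the whole spacetime.

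Hollands proved that the renormalization can be chosen with the following properties \cite{hol}; see also \cite{tt}. We set his antifields to zero.
\begin{enumerate}
\item[(R1)] The time-ordered products are $\W$-valued distributions. They are causal, unitary and covariant under isometries. They conserve ghost number and respect the Wick expansion and the free field equations.
\item[(R2)] The interacting BRST current $J_I$ is conserved. The charge $Q=J_I(d\lambda_1)$ is therefore the same for every switching function $\lambda_1$. It has ghost number one, and $Q^2=0$.
\item[(R3)] Every gauge invariant polynomial $\Psi$ in $F$ and its covariant derivatives can be renormalized so that $[Q,\Psi_I(f)]=0$.
\end{enumerate}
We normalize $Q=\sum g^nQ_n$ so that $Q^*=-Q$ and $[Q_0,\cdot\,]=s_0$. Writing $\Phi_I=\Phi+g\Phi_1+\cdots$, we have
\begin{equation}\label{first}
[Q_1,A]+s_0A_1=dc_1+[A,c]_\fg,\qquad [Q_1,c]+s_0c_1=-\tfrac12[c,c]_\fg .
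\end{equation}
The quadratic terms of these equations are the classical statement that the Noether charge generates $s$. The only possible loop correction at this order is a multiple of the identity, and ghost number excludes it.

The observables form the algebra $\Z$ of elements of $\W[[g]]$ that have ghost number zero and commute with $Q$. A $\mathbb C[[g]]$-linear functional $\varphi$ on $\W[[g]]$ is called \emph{Hadamard} if, at each order in $g$, its value on (\ref{wick}) is $\int t\,\varphi_n$ with $\varphi_n$ smooth. This is the usual regularity condition \cite{hr}, and it does not depend on the ordering. A \emph{physical Hadamard functional} is the restriction to $\Z$ of a Hadamard functional that has $\varphi(1)=1$ and vanishes on the elements $[Q,w]$ of $\Z$. It is a \emph{state} if $\varphi(O^*O)$ is a square in $\mathbb R[[g]]$ for every $O\in\Z$.

\section{Zero Modes}

We now describe $\W$ in terms of modes, and find which ghost modes survive in the free BRST cohomology.

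Following \cite{fnw}, replace $\sigma$ by a smooth positive function on $\mathbb R$ that agrees with it for $|\eta|\le1$ and equals $1$ for $\eta\le-2$. Comparing the algebras near Cauchy surfaces identifies $\W$ with the algebra of the static cylinder $\mathbb R\times S^3$, and this identification commutes with $s_0$. On the cylinder there are three kinds of modes.

The transverse vector harmonics have frequencies $k=2,3,\dots$ and give ordinary oscillators $a^A_\alpha,a^{*A}_\alpha$. They make up the transverse field $A^T$. By conformal invariance its mode functions are proportional to $e^{\mp ik\eta}$ for every $\sigma$.

For a scalar harmonic $Y$ with $l\ge1$, write $A_\eta=\phi Y$ and $A_k=\psi\nabla_kY$. The amplitudes oscillate with frequency $\nu_l=\sqrt{l(l+2)}$, and the amplitude of $B$ is $\dot\phi+\nu_l^2\psi$. So we can use the positive and negative frequency parts of $\psi,B,c,\bar c$ as generators. They satisfy
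\begin{equation}\label{doub1}
s_0\psi^\pm=c^\pm,\qquad s_0\bar c^\pm=B^\pm .
\end{equation}

The spatially constant modes are $A_\eta=\phi_0+B_0\eta$, $c=\theta+\rho\eta$ and $\bar c=\bar\theta+\bar\rho\eta$. They satisfy
\begin{equation}\label{doub2}
s_0\phi_0=\rho,\qquad s_0\bar\theta=B_0 ,
\end{equation}
while $s_0\theta=s_0\bar\rho=0$. A multiple $b$ of $\bar\rho$ is Hermitian and obeys $[\theta^A,b_B]=\delta^A_B$. The other graded commutators of $\theta$ and $b$ with the generators vanish.

We call the generators occurring in (\ref{doub1}) and (\ref{doub2}) \emph{paired}. We use normal ordering for the oscillators and graded symmetric ordering for the constant modes. The corresponding bisolution has Hadamard form, since the constant modes contribute a smooth function to it.

For an ordered monomial, let $E_+$ and $E_-$ be the total frequencies of its creation and annihilation operators. \emph{Then $\W$ consists exactly of the sums of ordered monomials of bounded degree whose coefficients are polynomially bounded in $E_++E_-$ and, for some $C$, decrease rapidly in the region}
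\begin{equation}\label{region}
E_+\ge CE_-\quad\text{or}\quad E_-\ge CE_+ .
\end{equation}

To prove this, assign to a product of $n$ mode functions its vector of signed frequencies in $\mathbb R^n$. For a closed cone $\mathcal C\subset\mathbb R^n$, let $\Lambda(\mathcal C)$ be the set of nonzero covectors $(k_1,\dots,k_n)$ such that each $k_j$ is null or zero and the vector of time components lies in $\mathcal C$. Consider a series of mode products with frequency vectors in $\mathcal C$ and polynomially bounded coefficients. It converges in H\"ormander's space $\mathcal D'_{\Lambda(\mathcal C)}$ \cite{hor}. Indeed, it converges as a tempered distribution, its terms solve the wave equation in each variable, and their Fourier transforms in time are supported in $\mathcal C$.

The cones $\mathcal C_C$ defined by (\ref{region}) shrink to the two closed orthants as $C\to\infty$. So, by compactness, the wave front set of $t$ in (\ref{wick}) misses $\Lambda(\mathcal C_C)$ for large $C$. Then $t$ can be paired term by term with every series of the above kind. Hence its mode coefficients decrease rapidly on $\mathcal C_C$. They are polynomially bounded because $t$ has finite order.

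Conversely, each generator equals $\Phi([\Box,\lambda]e)$, where $e$ is the dual mode. A sum of monomials with coefficients $w_{\alpha_1\dots\alpha_n}$ therefore has the kernel
\begin{equation}
t=[\Box,\lambda]^{\otimes n}\sum w_{\alpha_1\dots\alpha_n}\,e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_n}.
\end{equation}
The terms in (\ref{region}) add up to a smooth function. The other terms have frequencies in a closed cone that meets the two orthants only at the origin. So $t$ satisfies (\ref{wick}), and the truncated sums converge in $\W$. This proves the description.

In the same variables, a functional is Hadamard exactly when it is evaluated term by term and its values on the monomials of each degree decrease rapidly. It follows that \emph{if $\varphi$ is Hadamard, so is $w\mapsto\varphi(uwv)$ for any $u,v\in\W[[g]]$}. In Wick's theorem, the creation operators of $u$ and the annihilation operators of $v$ are never contracted, so their labels are summed against the values of $\varphi$. By (\ref{region}) the result decreases rapidly in all remaining labels. The contractions between $u$ and $v$ preserve this property.

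Let $\W^T\subset\W$ be the subalgebra involving only $a,a^*$, and let $\B$ be the subalgebra involving only $a,a^*,\theta,b$. Let $p:\W\to\B$ set the paired generators to zero in an ordered expression. On de Sitter spacetime we then have $pA=A^T$ and $pc=\theta$.

The paired generators are removed by the quartet argument \cite{ko}. Let $\kappa$ be the odd derivation of ordered expressions that reverses (\ref{doub1}) and (\ref{doub2}) and kills the other generators. Then $s_0\kappa+\kappa s_0=N$ counts the paired generators. These maps change no frequency, so they preserve $\W$. With $h=\kappa N^{-1}(1-p)$, we obtain
\begin{equation}\label{hom}
s_0h+hs_0=1-p,\qquad ps_0=s_0p=0 .
\end{equation}
Elements of $\B$ have no contractions with paired generators. So $p$ and $h$ commute, in the graded sense, with left and right multiplication by $\B$. Moreover, a closed element is $x=px+s_0hx$, and hence
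\begin{equation}\label{mult}
p(xy)=(px)(py)\qquad\text{if } s_0x=s_0y=0 .
\end{equation}
Thus the free BRST cohomology is $\B$. It still contains the pair $\theta,b$, which is the obstruction to positivity noticed in \cite{df}.

\section{Constraints}

In this section we show that the interaction turns the pair $\theta,b$ into the ghosts of a single finite set of constraints, and we solve these constraints to all orders.

In the temporal gauge, the Gauss constraint is $\chi_A=D_k\Pi^k_A$ \cite{sfs}. At leading order its non-constant modes remove the longitudinal field. Its integral over $S^3$ has no linear term and is proportional to $g$ times the colour charge. This is the origin of the classical linearization instability \cite{mon}. The colour charge of the transverse field is
\begin{equation}
T_A=\sum_\alpha C^C_{\ AB}\,a^{*C}_\alpha a^B_\alpha,\qquad
[T_A,T_B]=C^C_{\ AB}T_C,\qquad [T_A,A^T]=[A^T,t_A]_\fg .
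\end{equation}
Let $\D$ be the space of transverse Fock vectors with finitely many gluons and with wave functions that decrease rapidly in the frequency. By (\ref{region}), $\W^T$ acts on $\D$. Dirac's method for the constraints $T_A$ gives the space $\D^G$ of colour singlets, and the algebra
\begin{equation}
\R=(\W^T)^G\Big/\Big(\sum_A\W^TT_A\Big)^G
\end{equation}
acting on it. The BRST charge of these constraints is
\begin{equation}
\Theta=\theta^AT_A-\tfrac12C^C_{\ AB}\theta^A\theta^Bb_C,\qquad \Theta^2=0,\qquad\Theta^*=-\Theta .
\end{equation}

Our first result is the following. \emph{There is a unitary $U=1+O(g)$ in $\W[[g]]$, of ghost number zero, such that}
\begin{equation}\label{normal}
UQU^{-1}=Q_0+g\Theta .
\end{equation}
\emph{It induces a surjective $*$-homomorphism $\pi:\Z\to\R[[g]]$. The kernel of $\pi$ consists of those $O$ for which $gO=[Q,w]$ for some $w\in\W[[g]]$.}

We begin by computing $\Theta'=pQ_1$. From $Q^2=0$ we have $s_0Q_1=0$ and $Q_1^2=-s_0Q_2$. So $\Theta'^2=0$ by (\ref{mult}). Take the exterior derivative of the first equation in (\ref{first}), and apply $p$ to both equations. Since $dA$ and $c$ are $s_0$-closed, (\ref{mult}) gives
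\begin{equation}
[\Theta',dA^T]=[dA^T,\theta]_\fg,\qquad[\Theta',\theta]=-\tfrac12[\theta,\theta]_\fg .
\end{equation}
The same relations hold for $\Theta$. Hence $\Theta'-\Theta$ has vanishing graded commutator with $a,a^*,\theta$, and so it depends only on $\theta$. By ghost number it equals $k_A\theta^A$. Now $\Theta'^2=0$ gives $k_CC^C_{\ AB}=0$, and $k=0$ because $\fg=[\fg,\fg]_\fg$. Therefore
\begin{equation}\label{lead}
pQ_1=\Theta .
\end{equation}

Next we show that the differential $\delta=[\Theta,\cdot\,]$ has the cohomology
\begin{equation}\label{coh}
H^0(\B,\delta)=\R,\qquad H^1(\B,\delta)=0 .
\end{equation}
We adapt the Koszul argument used for finite-dimensional systems \cite{ks,bhp}. Let $m=\dim\fg$. Select $m$ transverse harmonics, and regard their oscillators $a_j,a_j^*$ as independent commuting variables in $\fg_{\mathbb C}$. Their contribution to $T_A$ is the component $\mu_A$ of $\mu=\sum_j[a_j,a^*_j]_\fg$.

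Choose $x_j,y_j\in\fg$ such that the $[x_j,y_j]_\fg$ form a basis. On the $m$-dimensional subspace $a_j=z_jx_j$, $a_j^*=z_jy_j$, we have $\mu=\sum z_j^2[x_j,y_j]_\fg$, which vanishes only at $z=0$. So the cone $\mu=0$ has codimension $m$, and the $\mu_A$ form a regular sequence. Consequently the Koszul differential $\partial=\mu_A\,\partial/\partial b_A$ is exact in positive degree in $b$ \cite{eis}. This remains true when the coefficients depend on $\theta$ and on the other oscillators, since that only tensors the complex with a vector space.

Write the elements of $\B$ with all $\theta$ on the left and all $b$ on the right. For $x\in\W^T$ we have
\begin{equation}\label{delta}
\delta x=\theta^A[T_A,x],\qquad
\delta\theta=-\tfrac12[\theta,\theta]_\fg,\qquad
\delta b_A=T_A-C^C_{\ AB}\theta^Bb_C .
\end{equation}
Give weight $1$ to the selected oscillators, $0$ to the others, $2$ to $b$ and $-1$ to $\theta$. Then $\delta$ equals $\partial$ plus terms that lower the weight.

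Let $\B_+$ be spanned by the terms containing at least one $b$, and let $\mathcal I=\B_++\delta\B_+$. This subcomplex is acyclic. To see this, it suffices to consider a closed $u\in\B_+$. Its part of highest weight is $\partial$-closed, so it equals $\partial v$, where every term of $v$ contains at least two $b$. Then $u-\delta v$ is closed, lies in $\B_+$ and has lower weight. The weights are bounded below by $-m$, so the process ends.

By (\ref{delta}), $\B/\mathcal I$ is the Chevalley--Eilenberg complex of $\fg$ with coefficients in $\mathcal N=\W^T/\sum_A\W^TT_A$. Each element of $\W^T$ has a bounded number of colour indices, so $\W^T$ and $\mathcal N$ are direct sums of finite-dimensional representations. Whitehead's first lemma \cite{wei} gives $H^1=0$, and complete reducibility gives $H^0=\mathcal N^G=\R$. This proves (\ref{coh}). The isomorphism is induced by the inclusion $(\W^T)^G\subset\B$, so it respects products and adjoints.

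We can now prove (\ref{normal}). Suppose that $Q_1,\dots,Q_{n-1}$ already lie in $\B$. Nilpotency gives $s_0Q_n=-\sum_{0<j<n}Q_jQ_{n-j}$. The right side lies in $\B$ and the left side is killed by $p$, so both vanish. By (\ref{hom}), $Q_n=pQ_n+s_0r$ with $r$ of ghost number zero. Since $Q_n$ and $pQ_n$ are anti-Hermitian and $(s_0r)^*=s_0r^*$, we may take $r$ anti-Hermitian. Conjugation by $\exp(g^nr)$ then replaces $Q_n$ by $pQ_n$ and leaves the lower orders unchanged.

By induction and (\ref{lead}), $Q$ is unitarily equivalent to $Q_0+gq$, where $q=\Theta+O(g)$ lies in $\B[[g]]$ and $q^2=0$. If $q=\Theta+g^nq_n+\cdots$ with $n\ge1$, then $\delta q_n=0$. By (\ref{coh}), $q_n=\delta r$ with $r\in\B$, and again we may take $r$ anti-Hermitian. Conjugation by $\exp(g^nr)$ removes $q_n$ and fixes $Q_0$. A second induction gives (\ref{normal}).

It remains to construct $\pi$. The transformed differential is $\hat s=s_0+g\delta$. As $\Theta\in\B$, equation (\ref{hom}) gives
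\begin{equation}\label{hom2}
\hat sh+h\hat s=1-p,\qquad p\hat s=g\,\delta p .
\end{equation}
For $O\in\Z$ put $O'=UOU^{-1}$. Then $\delta pO'=0$ and $O'=pO'+\hat shO'$. Define $\pi(O)$ to be the class of $pO'$ in $H^0(\B,\delta)[[g]]=\R[[g]]$.

The product $O_1'O_2'$ differs from $(pO_1')(pO_2')$ by an $\hat s$-exact term, which $p$ maps to a $\delta$-exact term. So $\pi$ is a $*$-homomorphism. It is surjective, because $\pi(U^{-1}xU)$ is the class of $x$ for every $x\in(\W^T)^G[[g]]$. If $pO'=\delta y$, then $gO'=\hat s(y+ghO')$. Conversely, $gO'=\hat sw$ implies $pO'=\delta pw$. This identifies the kernel.

Thus the renormalized observables of the Lorenz gauge act on the Dirac space $\D^G[[g]]$, whose inner product is positive definite. Every physical Hadamard functional vanishes on $\ker\pi$, since $\mathbb C[[g]]$ has no zero divisors.

\section{De Sitter Symmetry}

We now construct generators of the de Sitter group in $\Z$, and compute their action on $\D^G$ at $g=0$.

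An isometry $\gamma\in SO_0(1,4)$ acts on $\W$ by an automorphism $\alpha_\gamma$, but it also moves the switching function. We compensate for this with a cocycle, as Fredenhagen and Lindner did for time translations in flat spacetime \cite{fl}. The slices are compact, so $\gamma\lambda$ is again a switching function, and we can set
\begin{equation}
\beta_\gamma(w)=S(\lambda,\gamma\lambda)\,\alpha_\gamma(w)\,S(\lambda,\gamma\lambda)^{-1}.
\end{equation}
By (R1), $\alpha_\gamma S(\lambda,\lambda')=S(\gamma\lambda,\gamma\lambda')$ and $\alpha_\gamma\Psi_{\lambda'}(f)=\Psi_{\gamma\lambda'}(\gamma f)$. Also $S(\lambda,\lambda')S(\lambda',\lambda'')=S(\lambda,\lambda'')$. So $\beta$ is a group action, and (\ref{fields}) and (R2) give
\begin{equation}
\beta_\gamma\Psi_I(f)=\Psi_I(\gamma f),\qquad\beta_\gamma Q=Q .
\end{equation}
A functional on $\Z$ is de Sitter invariant if it is invariant under every $\beta_\gamma$.

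Let $X\in\so(1,4)$ be a Killing field, and let $\gamma_\tau$ act on test functions as $\exp(\tau\mathcal L_X)$. The Noether current of $X$ in the free theory is quadratic, and smearing it with $d\lambda_1$ gives an element of $\W$. We normalize this element $M^0_X$ so that it is anti-Hermitian and $[M_X^0,\Phi(f)]=\Phi(\mathcal L_Xf)$. By continuity it generates $\alpha_{\gamma_\tau}$ on all of $\W$. Each order of $S(\lambda,\gamma_\tau\lambda)$ is a $\W$-valued distribution evaluated on test functions that depend smoothly on $\tau$. So $\beta_{\gamma_\tau}$ is generated by the anti-Hermitian element
\begin{equation}
M_X=M^0_X+\frac{d}{d\tau}\Big|_0S(\lambda,\gamma_\tau\lambda).
\end{equation}
It lies in $\Z$, since $\beta_\gamma Q=Q$.

The element $[M_X,M_Y]-M_{[X,Y]}$ commutes with all $\Phi_I(f)$. Its first non-constant coefficient would commute with all free fields, which is impossible. So it is a constant, and these constants form a two-cocycle of $\so(1,4)$. By Whitehead's second lemma \cite{wei}, we can shift the $M_X$ by imaginary constants so that
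\begin{equation}\label{rep}
[M_X,M_Y]=M_{[X,Y]} .
\end{equation}

To describe the free limit, identify one-gluon states with positive frequency solutions $dA^T$ of the Maxwell equations on the cylinder. Conformal Killing fields act on solutions by the Lie derivative and preserve the symplectic form. Let $n_i$, $i=1,\dots,4$, be the embedding coordinates of $S^3$, and consider the complex conformal Killing fields
\begin{equation}
E=i\partial_\eta,\quad
P_i=e^{-i\eta}(n_i\partial_\eta+i\nabla n_i),\quad
K_i=-e^{i\eta}(n_i\partial_\eta-i\nabla n_i).
\end{equation}
The operator $E$ is the frequency, $P_i$ raises it by one, and $K_i$ lowers it by one. There are no modes with $|k|<2$, so these operators preserve the one-gluon space. Real fields act as anti-Hermitian operators, so $P_i^\dagger=K_i$. Using $\nabla n_i\cdot\nabla n_j=\delta_{ij}-n_in_j$, the time component of $[K_i,P_j]$ is $2i\delta_{ij}$. Its spatial part is antisymmetric in $i,j$. Hence
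\begin{equation}\label{conf}
[K_i,P_j]+[K_j,P_i]=4\delta_{ij}E .
\end{equation}
These operators extend additively to $\D$, where (\ref{conf}) still holds. The algebra $\so(1,4)$ is spanned by the rotations $\so(4)$ and the boosts
\begin{equation}
X_i=n_i\cos\eta\,\partial_\eta+\sin\eta\,\nabla n_i=\tfrac12(P_i-K_i).
\end{equation}
We write $\ell_X\in(\W^T)^G$ for the operator representing $X$ on $\D$. It preserves the number of gluons.

The element $M_X^0$ is $s_0$-closed. By (\ref{mult}), $pM^0_X$ has the same commutator with $dA^T$ as $\ell_X$ has. It also commutes with $\theta$, because $pc(f)=\theta\int f$ and $\int\mathcal L_Xf=0$. As its ghost number is zero, it differs from $\ell_X$ by a constant. Both represent $\so(1,4)$, which is spanned by commutators, so the constant vanishes. Thus the $\pi(M_X)$ form a representation of the de Sitter algebra on $\D^G[[g]]$, with
\begin{equation}\label{limit}
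\pi(M_X)=\ell_X+O(g).
\end{equation}

\section{Invariant Vacuum}

In this section we prove our main result. \emph{There is exactly one de Sitter invariant physical Hadamard functional $\omega$ on $\Z$. It is a state, and it is given by}
\begin{equation}\label{state}
\omega(O)=\langle\Omega,\pi(O)\Omega\rangle ,
\end{equation}
\emph{where $\Omega\in\D^G[[g]]$ is a unit vector that is annihilated by every $\pi(M_X)$ and reduces to the Fock vacuum $\Omega_0$ at $g=0$.}

The obstructions to constructing $\Omega$ will be cocycles, that is, linear maps $z$ on $\so(1,4)$ with
\begin{equation}\label{coc}
z([X,Y])=\ell_Xz(Y)-\ell_Yz(X).
\end{equation}
Let $V$ be the part of $\D$, or of $\D^G$, with a fixed nonzero number of gluons. We first prove
\begin{equation}\label{van}
H^0(\so(1,4);V)=0,\qquad H^1(\so(1,4);V)=0 .
\end{equation}
In other words, $V$ contains no nonzero invariant vector, and every cocycle with values in $V$ has the form $z(X)=\ell_X\psi$ with $\psi\in V$. It is essential that $\psi$ decreases rapidly, because the interacting fields have to act on it. Our argument is of Bochner type, like the vanishing theorems in \cite{bw,dx}, but it compares two quadratic forms at neighbouring frequencies.

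Let $V_n$ be the subspace of $V$ with $E=n$. It is finite dimensional, and it is zero for $n<2$. We write $\psi^{(n)}$ for the component of $\psi$ in $V_n$. The norms of $P_i$ and $K_i$ on $V_n$ grow at most polynomially, since these are differential operators. Put $\bP\psi=(P_i\psi)_i$ and $\bK\psi=(K_i\psi)_i$. The trace of (\ref{conf}) gives
\begin{equation}\label{id0}
\|\bP\psi\|^2=\|\bK\psi\|^2+8n\|\psi\|^2,\qquad\psi\in V_n .
\end{equation}
For $v=(v_i)\in V_n^4$, define
\begin{align}
q_+(v)&=\sum_{i<j}\|P_iv_j-P_jv_i\|^2+\Big\|\sum_iK_iv_i\Big\|^2,\nonumber\\
q_-(v)&=\sum_{i<j}\|K_iv_j-K_jv_i\|^2+\Big\|\sum_iP_iv_i\Big\|^2 .
\end{align}
Expanding the squares, we find
\begin{align}
q_+(v)&=\sum_{i,j}\big(\|P_iv_j\|^2-\langle v_i,[K_j,P_i]v_j\rangle\big),\nonumber\\
q_-(v)&=\sum_{i,j}\big(\|K_iv_j\|^2+\langle v_i,[K_i,P_j]v_j\rangle\big).
\end{align}
So (\ref{id0}) and (\ref{conf}) give
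\begin{equation}\label{id1}
q_+(v)-q_-(v)=(8n-4n)\|v\|^2=4n\|v\|^2 .
\end{equation}

If $\psi\in V$ is invariant, then $\bP\psi^{(n)}=\bK\psi^{(n+2)}$. By (\ref{id0}), $\|\bP\psi^{(n)}\|\le\|\bP\psi^{(n+2)}\|$. These norms tend to zero as $n\to\infty$, so they all vanish. Then $\psi=0$ by (\ref{id0}), which is the first half of (\ref{van}).

Now let $z$ be a cocycle. Let $Y_r$ be an orthonormal basis of $\so(4)$, and let $C_2=\sum_r\ell_{Y_r}^2$. For $Y\in\so(4)$, equation (\ref{coc}) gives
\begin{equation}
C_2\,z(Y)=\ell_Y\sum_r\ell_{Y_r}z(Y_r).
\end{equation}
The vector $z(Y)$ has no rotation invariant component, because $\so(4)$ is spanned by commutators. On the complement of the rotation invariant vectors, $C_2$ has a bounded inverse that commutes with $E$ and with the rotations. So, after subtracting a coboundary, we may assume that $z$ vanishes on $\so(4)$. Then $u_i=2z(X_i)$ defines a rotation invariant element $u$ of $V\otimes\mathbb C^4$. Since $[X_i,X_j]\in\so(4)$, it satisfies
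\begin{equation}\label{closed}
(P_i-K_i)u_j=(P_j-K_j)u_i .
\end{equation}
We have to find a rotation invariant $\psi\in V$ with $(\bP-\bK)\psi=u$.

By (\ref{id0}), $\bP$ is injective, so we can define
\begin{equation}
\Gamma=(\bP^\dagger\bP)^{-1}\bP^\dagger:\ V_n^4\to V_{n-1}.
\end{equation}
The operator $\bP\Gamma$ is the orthogonal projection onto the range of $\bP$. So (\ref{id0}) gives $\|\Gamma\|\le1$ and $\|\bK\Gamma\|\le1$. Put
\begin{equation}\label{sol}
\psi^{(n-1)}=\Gamma\sum_{j\ge0}(\bK\Gamma)^j\,u^{(n+2j)} .
\end{equation}
Then $\|\psi^{(n-1)}\|\le\sum_{k\ge n}\|u^{(k)}\|$, so $\psi$ decreases rapidly. It is rotation invariant, because all the maps in (\ref{sol}) commute with rotations.

Consider the remainder $v=u-(\bP-\bK)\psi$. It satisfies (\ref{closed}), since $[X_i,X_j]$ annihilates $\psi$. By (\ref{sol}), $\psi^{(n-1)}=\Gamma(u^{(n)}+\bK\psi^{(n+1)})$, and so
\begin{equation}
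v^{(n)}=(1-\bP\Gamma)\big(u^{(n)}+\bK\psi^{(n+1)}\big).
\end{equation}
Hence $\sum_iK_iv_i^{(n)}=\bP^\dagger v^{(n)}=0$. The component of (\ref{closed}) with frequency $n+1$ reads
\begin{equation}
P_iv^{(n)}_j-P_jv^{(n)}_i=K_iv^{(n+2)}_j-K_jv^{(n+2)}_i .
\end{equation}
These two facts and (\ref{id1}) give
\begin{equation}
q_+(v^{(n)})\le q_-(v^{(n+2)})\le q_+(v^{(n+2)}).
\end{equation}
As $v$ decreases rapidly, $q_+(v^{(n)})\to0$. Therefore $q_+(v^{(n)})=0$ for all $n$, and $v=0$ by (\ref{id1}). This proves (\ref{van}).

We now construct the vacuum. We have $\ell_X\Omega_0=0$. Suppose that $\Omega_1,\dots,\Omega_{n-1}\in\D^G$ have been found such that
\begin{equation}
\pi(M_X)\sum_{j<n}g^j\Omega_j=g^nz(X)+O(g^{n+1}).
\end{equation}
By (\ref{rep}) and (\ref{limit}), $z$ is a cocycle with values in $\D^G$. Its component without gluons vanishes on commutators, and so is zero. It has only finitely many other components. By (\ref{van}) there is $\Omega_n\in\D^G$ with $\ell_X\Omega_n=-z(X)$, and the induction continues. The series $\sum g^n\Omega_n$ has squared norm $1+O(g)$, so it can be normalized. This defines $\Omega$.

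The functional (\ref{state}) vanishes on $Q$-exact elements. The series $\omega(O^*O)=\|\pi(O)\Omega\|^2$ is either zero or begins with a positive multiple of an even power of $g$. So it is a square in $\mathbb R[[g]]$.

To check the Hadamard condition, write $y_\emptyset\in\W^T$ for the term of $y\in\B$ that contains no $\theta$ or $b$, in the ordering used for (\ref{delta}). Then $\omega$ is the restriction to $\Z$ of
\begin{equation}
w\mapsto\big\langle\Omega,\big(p(UwU^{-1})\big)_\emptyset\,\Omega\big\rangle .
\end{equation}
Without the conjugation this functional is Hadamard, since each order of $\Omega$ decreases rapidly. We showed in Section 3 that conjugation preserves this property.

Finally, $\pi(M_X)$ is anti-Hermitian and annihilates $\Omega$, so
\begin{equation}
\frac{d}{d\tau}\,\omega(\beta_{\gamma_\tau}O)=\omega([M_X,\beta_{\gamma_\tau}O])=0 .
\end{equation}
The group $SO_0(1,4)$ is connected, so $\omega$ is de Sitter invariant.

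To prove uniqueness, let $\varphi$ be any invariant physical Hadamard functional. We do not assume that it is positive or that it is given by a vector. For $x\in\W^T[[g]]$, let $\bar x$ be its average over $G$, and put
\begin{equation}
\Delta(x)=(\varphi-\omega)(U^{-1}\bar xU).
\end{equation}
This is a Hadamard functional on $\W^T[[g]]$ with $\Delta(1)=0$. Both $\varphi$ and $\omega$ vanish on $\ker\pi$, so it is enough to show that $\Delta=0$.

By (\ref{limit}), $[M_X,U^{-1}\bar xU]$ equals $U^{-1}([\ell_X,\bar x]+gy)U$ modulo $\ker\pi$, for some $y\in(\W^T)^G[[g]]$. Invariance therefore gives $\Delta([\ell_X,x])=-g\Delta(y)$. Suppose that $\Delta\ne0$, and let $\Delta'$ be its first nonzero coefficient in powers of $g$. Then
\begin{equation}\label{inv}
\Delta'([\ell_X,x])=0\qquad\text{for all }x\in\W^T .
\end{equation}
The values of $\Delta'$ on monomials with $r$ creation and $r'$ annihilation operators form the matrix of an operator $\Delta_{rr'}$ from the $r$-gluon space to the $r'$-gluon space. This matrix decreases rapidly, and by (\ref{inv}) the operator intertwines the $\ell_X$.

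So $\Delta_{rr'}^\dagger\Delta_{rr'}$ is compact, has its range in $\D$, and commutes with the $\ell_X$. If $\Delta_{rr'}\neq0$, it has an eigenspace with nonzero eigenvalue. This is a finite-dimensional unitary representation of $\so(1,4)$. Such a representation is trivial, because the algebra is simple and noncompact. By (\ref{van}) this forces $r=0$. The same argument for $\Delta_{rr'}\Delta_{rr'}^\dagger$ forces $r'=0$. But $\Delta_{00}=\Delta'(1)=0$. So $\Delta'=0$, which is a contradiction. Thus $\varphi=\omega$.

By (R3), the gauge invariant fields now have vacuum correlation functions
\begin{equation}\label{corr}
\omega\big(\Psi_{1,I}(f_1)\cdots\Psi_{n,I}(f_n)\big).
\end{equation}
They are finite at every order, de Sitter invariant and positive. By uniqueness, they do not depend on $U$ or on the auxiliary metric of Section 3. They do not depend on $\lambda$ either. Changing $\lambda$ conjugates the fields, $Q$ and $\beta$ by the single unitary $S(\lambda,\lambda')$, and this preserves the Hadamard condition.

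\section{Conclusion}

We have shown that renormalized Yang-Mills theory in four-dimensional de Sitter spacetime has a unique invariant Hadamard vacuum, to all orders in the coupling. The constant ghost modes did not have to be given a mass or removed. Half of them decouple together with the constant modes of $A_\eta$ and $B$. By (\ref{normal}), the other half impose the vanishing of the total colour charge. So the infrared divergence of the ghost propagator neither spoils positivity nor breaks de Sitter invariance for the observables.

Some questions remain open. We have not addressed the convergence of the series, and we have not separately renormalized the temporal gauge Hamiltonian. We have also not shown that the Feynman integrals on the sphere, with the effective propagator of \cite{fh}, continue to a physical Hadamard functional. If they do, uniqueness shows that they give (\ref{corr}). It would also be useful to know whether $\omega$ is thermal in a static patch, and whether other states approach it at late times, as they do for massive scalars \cite{mm,hol10}.

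The proof of (\ref{van}) used only the conformal algebra and the positivity of the frequency. It should therefore be useful for gauge theories with massless fermions and conformally coupled scalars. In other dimensions the free gauge field is not conformally invariant, and a replacement for (\ref{conf}) would be needed.

\end{document}
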